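# Flow reversal in a deterministic shell model: derivation of the Langevin equation and sharp limits of the Kramers formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the large-scale velocity in Benzi's shell model of flow reversal, with a suitable constant force and no external noise, converges to the solution of a double-well Langevin equation whose noise has any prescribed correlation time. For weak noise the exit times are exponential, whether or not this time is short, but the Kramers formula does not survive. For Gaussian forces with exponentially decaying memory, the ratio between the noise inferred from the exit times and the noise inferred from the fluctuations lies between $1/4$ and $27/4$, and both constants are optimal. For positively correlated forces the ratio is at least $1$, with equality only for white noise.

---

The wind in turbulent convection [1] and the circulation of confined two-dimensional flows [2] keep one direction for a long time and then change it abruptly. The simplest description treats the small scales as a noise acting on an order parameter $\psi$:

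$$
d\psi=a\psi\,(1-\psi^2/\psi_0^2)\,dt+\sqrt{\sigma}\,dW. \tag{1}
$$

For small $\sigma$, the exit time $\tau$ needed to go from $\psi_0$ to $0$ is exponentially distributed. Its mean and the fluctuations around $\psi_0$ satisfy

$$
\log\langle\tau\rangle\simeq\frac{a\psi_0^2}{2\sigma},\qquad \langle(\delta\psi)^2\rangle\simeq\frac{\sigma}{4a}. \tag{2}
$$

The first relation is the Kramers formula. The two relations give two estimates of the noise, $\sigma_\tau$ and $\sigma_{\delta U}$, and (1) predicts that $R\equiv\sigma_\tau/\sigma_{\delta U}=1$.

The difficulty is that a fluid is deterministic, and the eddies acting on the wind are not much faster than the wind itself. Benzi [3] examined this objection by simulating a shell model. He found exponential exit times and $R=1$ within 10 per cent, and suggested that (1) can be used without time scale separation. Later work on reversals has used simulations [4], prescribed noise [5] or equilibrium statistics [6].

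On the mathematical side, stochastic equations have been derived for slow variables driven by a given fast chaotic flow [7], and chaotic forcing away from that limit has been studied in [8]. For coloured Gaussian noise the Arrhenius exponent is the minimum of a nonlocal action [9]. It has been expanded for short and long correlation times [10] and computed numerically [10,11]. To our knowledge, (1) has not been derived from a deterministic shell model, and no bound on $R$ uniform in the spectrum is known.

In this letter we obtain both. We use the model of [3], the Sabra model [12] with a pitchfork term on the first shell:

$$
\begin{aligned}
\dot u_n={}&i\left[k_{n+1}u_{n+1}^*u_{n+2}+b\,k_nu_{n-1}^*u_{n+1}-c\,k_{n-1}u_{n-2}u_{n-1}\right]\\
&-\nu k_n^2u_n+f_n+\delta_{n1}\,\mu u_1(1-u_1^2/u_0^2),\qquad n\ge1 .
\end{aligned}\tag{3}
$$

Here $k_n=2^nk_0$, $b=-0.4$ and $c=-(1+b)=-0.6$. Shells with $n\le0$ are absent from the bracket, and $u_0$ is a parameter. The wind is $U_r=\mathrm{Re}\,u_1$. If the force acts only on multiples of 3, then (3) is invariant under the reflection that changes the sign of all the other shells.

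We compare $U_r$ with the solution of

$$
\dot\psi=\psi-\psi^3+\xi, \tag{4}
$$

$$
\tau_c\,d\xi=-\xi\,dt+\sqrt\sigma\,dW. \tag{5}
$$

For $\tau_c=0$ this is (1) with $a=\psi_0=1$. For $\tau_c\gtrsim1$ the force is as slow as the wind.

**Theorem 1.** *Fix $\nu>0$, $\sigma>0$, $\tau_c\ge0$ and a law for the initial data of (4)–(5). There is a sequence of parameters $\mu,u_0$, constant forces acting only on the shells $3,6,\dots,30$, units $U,T_0$ and random initial conditions for (3), along which $U_r(T_0t)/U$ converges in law to $\psi(t)$, uniformly on bounded time intervals. The initial conditions lie on an attracting eight-dimensional centre manifold.*

The idea of producing prescribed dynamics on a centre manifold is borrowed from the theory of parabolic equations [13]. The stability of shell models forced on one shell was studied in [14].

*Proof.* We take several limits in succession. Convergence in law is metrizable, so they can be combined into one sequence.

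*(i) Steady states.* Rescale so that $\nu=k_0=1$. Put $u_n=ie^{i\theta_n}x_n$, with $\theta_1=-\pi/2$, $\theta_2=0$ and $\theta_{n+2}=\theta_n+\theta_{n+1}$. Then $x_1=u_1$, and the quadratic term becomes

$$
k_{n+1}x_{n+1}^*x_{n+2}+b\,k_nx_{n-1}^*x_{n+1}+c\,k_{n-1}x_{n-2}x_{n-1}.
$$

Each triad contains exactly one multiple of 3. So, for any real $s_3,\dots,s_{30}$, the state with $x_m=s_m$ on these shells and $x_n=0$ elsewhere is steady under the force $k_m^2s_m$. We set all other $s_m$ to zero.

In the linearized equations the multiples of 3 are simply damped. The real parts $(+)$ and imaginary parts $(-)$ of the chain $n=1,2,4,5,7,\dots$ obey two separate tridiagonal systems, with diagonal $-k_n^2+\mu\delta_{n1}$. For $m$ a multiple of 3, the entries above and below the diagonal are

$$
\begin{aligned}
(m-1,m+1):&\quad k_ms_m, && c\,k_ms_m,\\
(m+1,m+2):&\quad k_{m+1}(b s_m\pm2s_{m+3}), && k_{m+1}(c s_m\pm2b s_{m+3}).
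\end{aligned}\tag{6}
$$

*(ii) One block.* Let $s_m\ne0$ and $s_{m\pm3}=0$. Measure time in units of $k_{m-2}^{-2}$ and velocity in units of $k_{m-3}$, and let $s$ be the value of $s_m$ in these units. The vector $(x_{m-2}^*,x_{m-1},x_{m+1},x_{m+2})$ then evolves by the matrix

$$
M=\begin{pmatrix}-1&s&0&0\\ bs&-4&2s&0\\ 0&2cs&-64&4bs\\ 0&0&4cs&-256\end{pmatrix},
$$

whose characteristic polynomial is

$$
\begin{aligned}
&z^4+325z^3+(17988-1.04s^2)z^2+(83200+725.6s^2)z\\
&\qquad+65536+7152.64s^2-1.536s^4 .
\end{aligned}
$$

The constant term vanishes at a value $s^2\in(4665,4666)$, that is $s\simeq68.31$. There $325\,(17988-1.04s^2)>4.2\times10^6$ and $83200+725.6s^2<3.5\times10^6$. By the Routh–Hurwitz criterion, zero is a simple eigenvalue and the other three are stable. The right and left null vectors are

$$
\begin{aligned}
d&=\Big(s,\;1,\;\frac{4-bs^2}{2s},\;\frac{c\,s\,d_3}{64}\Big)\simeq(68.31,\,1,\,13.69,\,-8.767),\\
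l&=\Big(d_1,\;\frac{d_2}{b},\;\frac{d_3}{bc},\;\frac{d_4}{c^2}\Big),\qquad l\cdot d\simeq5658 .
\end{aligned}
$$

Write the block as $A\,d$, with $A$ complex. Small values of $x_{m\pm3}$ and a small real change $\delta x_m$ act on $A$ through

$$
(l\cdot d)\,\dot A=\kappa_0\,\delta x_m\,A+(\kappa_-x_{m-3}+\kappa_+x_{m+3})\,A^*, \tag{7}
$$

where

$$
\begin{aligned}
\kappa_0&=l\cdot(\partial_sM)\,d\simeq1600,\\
\kappa_-&=\tfrac12(b\,l_1d_2+c\,l_2d_1)\simeq37.6,\\
\kappa_+&=8(l_3d_4+b\,l_4d_3)\simeq-2934 .
\end{aligned}
$$

At second order in $A$, the block itself generates

$$
\begin{aligned}
\delta x_m&=\tfrac1{16}(c\,d_1d_2+2b\,d_2d_3+4d_3d_4)|A|^2\simeq-33.25\,|A|^2,\\
x_{m-3}&=2d_1d_2A^2\simeq136.6\,A^2,\\
x_{m+3}&=\tfrac{c}{128}\,d_3d_4A^2\simeq0.563\,A^2 .
\end{aligned}
$$

Substitution in (7) gives $(-53.2+5.1-1.7)\times10^3\,|A|^2A$. The cubic term is therefore saturating.

*(iii) Three blocks.* Take as base point $\mu=k_1^2$, the critical values of $s_9,s_{18},s_{27}$, and all other $s_m=0$. The marginal amplitudes are $A_0=x_1$ and the three block amplitudes $A_1,A_2,A_3$. The rest of the spectrum is uniformly stable.

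The nonlinearity is smooth from the space $\sum k_n^2|x_n|^2<\infty$ to $\ell^2$. The centre manifold theorem [15] thus gives, for all nearby parameters, a locally invariant and exponentially attracting graph over the $A_j$. By reflection symmetry the reduced equations are odd. At the base point the blocks involve disjoint sets of shells. After normalizing $A_1,A_2,A_3$, the cubic terms are therefore $-\mu A_0^3/u_0^2$ and $-|A_j|^2A_j$.

The linear part consists of two $4\times4$ matrices $H^\pm$, analytic in the parameters. Degenerate perturbation theory gives their entries as sums over paths along the chain. The entry joining two neighbouring amplitudes starts with the product of the entries (6) lying between them. Its coefficient is nonzero, being made of inverse dampings and components of $l$ and $d$.

Let $\vartheta\to0$, with $s_3,s_6$ proportional to $\vartheta^3$ and $s_{12},s_{15},s_{21},s_{24}$ proportional to $\vartheta^4$. The entries between neighbours are then $O(\vartheta^{12})$, and the other off-diagonal entries are $O(\vartheta^{24})$. We impose

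$$
c\,s_3+2b\,s_6=0,\qquad c\,s_{12}+2b\,s_{15}=0,\qquad s_6=\vartheta^3 .
$$

At leading order in $H^+$, the amplitude $A_0$ then does not act on $A_1$, nor $A_1$ on $A_2$. The remaining couplings are $\vartheta^{12}J_i$, where $J_0\neq0$ and

$$
\begin{aligned}
\vartheta^{12}J_1&\propto s_{15}^3,\\
\vartheta^{12}J_2&\propto s_{21}s_{24}(b s_{21}+2s_{24}),\\
\vartheta^{12}J_3&\propto s_{21}s_{24}(c s_{21}+2bs_{24}).
\end{aligned}
$$

Since $b^2\ne c$, the pair $(J_2,J_3)$ can be any point outside two lines. Changing the sign of $A_3$ if necessary, we may take $s_{21}<0$.

By (7) and the implicit function theorem, we can adjust $\mu,s_9,s_{18},s_{27},s_{30}$ so that the four diagonal entries of $H^+$ and the last one of $H^-$ take any prescribed values $\vartheta^{12}r_0,\dots,\vartheta^{12}r_4$.

Three diagonal entries of $H^-$ remain. The first differs from that of $H^+$ by $O(\vartheta^{18})$, because a closed path from shell 1 distinguishes the two systems only if it crosses the bond $(4,5)$. For $A_1$ and $A_2$, (7) gives a negative multiple of $\kappa_-s_{m-3}+\kappa_+s_{m+3}$ at leading order. If $J_1$ is small, these two entries are negative and of order $\vartheta^3$ and $\vartheta^4$.

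Now measure amplitudes in units of $\vartheta^6$ and time in units of $\vartheta^{-12}$. The imaginary parts of $A_1$ and $A_2$ are damped at diverging rates, so they remain $o(1)$ if they start from zero. With $A_0=u$, $A_1=q_1$, $A_2=q_2$ and $A_3=q_3+iq_4$, the limit is

$$
\begin{aligned}
\dot u&=r_0u-u^3/u_*^2+J_0q_1,\\
\dot q_1&=r_1q_1-q_1^3+J_1q_2,\\
\dot q_2&=r_2q_2-q_2^3+J_2q_3,\\
\dot q_3&=r_3q_3-(q_3^2+q_4^2)q_3+J_3q_2,\\
\dot q_4&=r_4q_4-(q_3^2+q_4^2)q_4,
\end{aligned}\tag{8}
$$

where $u_*=u_0/k_1$ is arbitrary. The two excluded lines of $(J_2,J_3)$ are reached by continuity. We start with $u$ real, and it stays real in (8).

*(iv) The extended Lorenz model.* Given $\alpha,\beta,\lambda>0$, put $\kappa=1+\alpha/\beta$ and

$$
\begin{gathered}
J_2=-\kappa^{1/2},\qquad J_3=\kappa^{-1/2},\qquad r_2=1-\delta\lambda/2,\qquad r_4=\delta\alpha/2,\\
r_3=r_4-1-\delta\lambda/2-\delta^2(1+\lambda^2/4).
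\end{gathered}
$$

Define new variables by $q_3=\delta\tilde X$, $J_3q_2-q_3=\delta^2V$ and $q_4^2=r_4-\delta^2Z$, and use the time $\delta t$. Up to $O(\delta)$, the last three equations of (8) become

$$
\begin{aligned}
\tilde X'&=V-\tfrac\lambda2\tilde X,\\
V'&=-\tfrac\lambda2V+\big(1+\tfrac{\lambda^2}4-Z-\tfrac\alpha\beta\tilde X^2\big)\tilde X,\\
Z'&=-\alpha(Z-\tilde X^2).
\end{aligned}
$$

For $X=(\alpha/\beta)^{1/2}\tilde X$, this is

$$
X''=X-\lambda X'-XZ-X^3,\qquad Z'=-\alpha Z+\beta X^2. \tag{9}
$$

Take also $q_1,r_0,r_1,J_1$ and $u_*^{-2}$ proportional to $\delta$. The term $q_1^3$ then drops out as $\delta\to0$. After a change of units, the first two equations of (8) read

$$
\dot\psi=\psi-\psi^3+\xi,\qquad \tau_c\dot\xi=-\xi+\Gamma X(\Theta t), \tag{10}
$$

with arbitrary positive $\tau_c,\Gamma,\Theta$.

*(v) Coin tossing.* We use the following result of Ovsyannikov and Turaev [16, Theorem 1 and Secs. 2–3]. For small $\beta$ there is a point $(\alpha,\lambda)$ at which (9) has two symmetric homoclinic loops to the origin, close to $X=\pm\sqrt2\,\mathrm{sech}\,t$. For nearby $(\alpha,\lambda)$, the return map to a section near the origin contracts one coordinate and acts on the other as

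$$
w\mapsto\big(-\varrho+\mathcal A|w|^{1-\epsilon}+o(|w|^{1-\epsilon})\big)\,\mathrm{sign}\,w .
$$

The sign of $w$ determines which loop is followed. The parameters $\varrho$ and $\epsilon$ are small and independent, and $\mathcal A$ tends to a constant in $(0,2)$ as they tend to zero.

Let $\varrho\downarrow0$ with $\mathcal A\varrho^{-\epsilon}\to2$, and put $w=\varrho\,\omega$. The return map tends to $\omega\mapsto2\omega-\mathrm{sign}\,\omega$. If the initial $\omega$ is uniform on $(-1,1)$, the successive signs $\epsilon_k$ under this map are independent and symmetric.

For almost every $\omega$, each return takes a time $(1+o(1))|\log\varrho|$ divided by the unstable eigenvalue of the origin. It contributes $\epsilon_kI+o(1)$ to $\int X$, where $I>0$ is the integral of $X$ along the positive loop. This contribution is concentrated in a vanishing fraction of the return time.

Choose $\Theta$ so that a return lasts $1/n$ in the time of (10), and take $\Gamma=\Theta\sqrt{\sigma/n}\,/I$. Then

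$$
B(t)\equiv\int_0^t\Gamma X(\Theta t')\,dt'\ \longrightarrow\ \sqrt{\sigma/n}\sum_{k\le nt}\epsilon_k
$$

boundedly and for almost every $t$. As $n\to\infty$, the right-hand side converges in law to $\sqrt\sigma\,W(t)$ by Donsker's theorem. Moreover,

$$
\int_0^t\xi\,dt'=\tau_c\,\xi(0)(1-e^{-t/\tau_c})+\frac1{\tau_c}\int_0^te^{-(t-t')/\tau_c}B(t')\,dt',
$$

and $\psi$ depends continuously on this integral in the uniform norm. This proves the theorem for $\tau_c>0$. Letting $\tau_c\to0$ with $\xi(0)=0$ gives the remaining case. ∎

We now turn to the exit times of (4), for forces more general than (5). Put $y=1-\psi$ and $h=-\xi$, so that

$$
\dot y=-F(y)+h,\qquad F(y)=2y-N(y),\qquad N(y)=3y^2-y^3 .
$$

An exit means that $y$ reaches $1$. For $y\le1$ we have $N\ge0$, and $F$ is concave, with maximum $F_*=2/(3\sqrt3)$ at $y_*=1-1/\sqrt3$. Solutions increase with the force and with the initial value.

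Let

$$
\eta(t)=\int_{-\infty}^te^{-2(t-t')}h(t')\,dt'
$$

be the linear response, assumed continuous. Let $y_s$ be the solution with $y_s(s)=\eta(s)$, and let $\tau$ be the exit time of $y_0$. The difference $w=y_s-\eta$ satisfies $\dot w=-2w+N(y_s)$, so $y_s\ge\eta$ as long as $y_s\le3$.

A *test function on $[s,t]$* is a function $p$ that is positive and Lipschitz on $[s,t]$, equals $p(s)e^{2(t'-s)}$ for $t'<s$, and vanishes for $t'>t$. We define

$$
\begin{aligned}
\langle p,h\rangle&=\int p\,h=p(t)\eta(t)+\int_s^t(2p-\dot p)\,\eta,\\
C(p)&=p(t)+\int_s^t\max_{y\le1}\,[\,pF(y)-\dot p\,y\,],\\
\|p\|&=p(t)+\int_s^t|2p-\dot p| .
\end{aligned}
$$

The integrands vanish where $\dot p=2p$, so lowering $s$ changes nothing.

Concavity turns the exit problem into a family of linear ones. This is the convex duality familiar from optimal control. For quadratic $F$ it is the classical link between Riccati and Schrödinger equations, and concavity has been used to study tipping in [17].

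**Lemma.** *For any force, $y_s$ reaches $1$ by time $t_1$ if and only if $\langle p,h\rangle\ge C(p)$ for some test function on $[s,t]$ with $t\le t_1$. Moreover,*

$$
C(p)\ \ge\ \tfrac12F_*\|p\|\ \ge\ F_*\int p . \tag{11}
$$

*Proof.* Integration by parts gives

$$
\langle p,h\rangle=p(t)y_s(t)+\int_s^t[\,pF(y_s)-\dot p\,y_s\,].
$$

If $y_s<1$ on $[s,t]$, this is less than $C(p)$. Conversely, let $t$ be the exit time and solve $\dot p=F'(y_s)p$. By concavity the maximum in $C(p)$ is attained at $y_s$, so $\langle p,h\rangle\ge C(p)$.

For (11), let $m_\pm$ be the positive and negative masses of the measure $p(t)\delta_t+(2p-\dot p)\,dt'$. Then $m_++m_-=\|p\|$ and $m_+-m_-=2\int p$. In $C(p)$, choose $y=y_*$ where $2p>\dot p$ and $y=0$ elsewhere. This gives

$$
C(p)\ge y_*m_+-N(y_*)\int p=\tfrac12F_*\,m_++\tfrac12N(y_*)\,m_- .
$$

Since $N(y_*)\simeq0.460$ exceeds $F_*\simeq0.385$, (11) follows. ∎

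From now on the force is stationary and Gaussian:

$$
h(t)=\sqrt\sigma\Big[g_0\dot W(t)+\int_0^\infty g(t')\,\dot W(t-t')\,dt'\Big]. \tag{12}
$$

We assume that $g$ is $C^1$, that $g$ and $g'$ decay exponentially, and that $g_0+\int g\ne0$. This includes the stationary solution of (5).

Write the covariance of $h$ as $\sigma K(t)$, and the variances of $\langle p,h\rangle$ and $\eta$ as $\sigma Q(p)$ and $\sigma v$. Thus

$$
Q(p)=\iint p(t)K(t-t')p(t')\,dt\,dt',\qquad v=\tfrac14\int K(t)e^{-2|t|}\,dt .
$$

Define

$$
S=\inf_p\frac{C(p)^2}{2Q(p)} . \tag{13}
$$

The test function with $s=t$ and $p(t)=1$ has $C=1$ and $Q=v$. For any $p$, Minkowski's inequality gives $Q(p)\le v\|p\|^2$. Together with (11), these facts give

$$
\frac1{54}\le S\,v\le\frac12 . \tag{14}
$$

**Theorem 2.** *There are time constants $T_\sigma$ such that, as $\sigma\to0$, the ratio $\tau/T_\sigma$ converges in law to an exponential variable of mean one, and $\sigma\log T_\sigma\to S$.*

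*Proof.* For a length $L$, say that window $j\ge0$ *fails* if $y_{jL}$ reaches $1$ during $[jL,(j+2)L]$. Let $\theta(\delta)$ be the starting time of the first failing window when $h$ is replaced by $h+\delta$. We claim that, as long as $|\eta|\le2$,

$$
\theta(3/L)\le\tau\le\theta(0)+2L . \tag{15}
$$

The right inequality holds because $y_0\ge y_s$ before the exit.

For the left one, take the solutions $y_{jL}$ of the windows that do not fail under $h+3/L$. Where they overlap they differ by at most $3$, since they lie between $\eta$ and $1$. On $[jL,(j+1)L]$, interpolate from $y_{(j-1)L}$ to $y_{jL}$ with weights linear in time. By concavity, the resulting function $\bar y<1$ satisfies

$$
\dot{\bar y}+F(\bar y)\ge h+3/L-3/L=h .
$$

Hence $y_0\le\bar y<1$, which proves (15).

We use the Borell–TIS inequality [18]. It states that the supremum of a bounded centred Gaussian family with variances at most $\varsigma^2$ exceeds its mean by $x$ with probability at most $e^{-x^2/2\varsigma^2}$. Put $T_1=e^{5S/4\sigma}$. Since $2/v\ge4S$, a union bound over unit intervals shows that $|\eta|\le2$ on $[0,2T_1]$ with probability tending to one.

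First keep $L$ large and fixed. By the Lemma and (11), failure of a window under $h+3/L$ requires

$$
\sup_p\ \langle p,h\rangle/C(p)\ \ge\ 1-3/(F_*L),
$$

where $p$ ranges over the test functions of that window. By (11) the supremum has mean $O(\sqrt\sigma)$, and by (13) each term has variance at most $\sigma/2S$. The failure probability is thus at most $\exp\{-[S(1-3/F_*L)^2-o(1)]/\sigma\}$. Summing over windows and using (15), we obtain

$$
P\big(\tau\le e^{(S-\gamma)/\sigma}\big)\to0\qquad\text{for every }\gamma>0. \tag{16}
$$

Now take $L=e^{3S/4\sigma}$. Cut off smoothly, at the lag $\sigma^{-2}$, the kernel that expresses $\eta$ in terms of $\dot W$. Call the result $\tilde\eta$, and put $\tilde h=\dot{\tilde\eta}+2\tilde\eta$.

The differences $\eta-\tilde\eta$ and $h-\tilde h$, and their time derivatives, have variance $O(e^{-\mathrm{const}/\sigma^2})$. By the Sobolev and Chebyshev inequalities, both differences stay below $1/2L$ on $[0,2T_1]$ with probability tending to one. On this event, (15) gives, up to time $T_1$,

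$$
\tilde\theta(4/L)\le\tau\le\tilde\theta(-1/L)+2L .
$$

Because $g_0+\int g\neq0$, adding a constant $O(1/L)$ to $\tilde h$ amounts to shifting $\dot W$ by $O(1/L\sqrt\sigma)$. By the Cameron–Martin formula, this changes the law up to time $2T_1$ by $O(\sqrt{T_1/\sigma}/L)\to0$ in total variation. Up to time $T_1$, we may therefore replace $\tau$ by $\tilde\theta(0)$, with an error $2L$.

The failures under $\tilde h$ form a stationary sequence in which groups of windows at distance three or more are independent. Their probability $q$ tends to zero by (16). The probability $P_n$ that the first $n$ windows do not fail satisfies

$$
|P_{n+k}-P_nP_k|\le4q,\qquad 0\le P_n-P_{n+1}\le q .
$$

Let $n_*$ be the first $n$ with $P_n\le1/e$. Then $n_*\to\infty$ and $P_{\lfloor xn_*\rfloor}\to e^{-x}$, first for rational $x$ and then for all $x>0$ by monotonicity. Set $T_\sigma=n_*L$.

Finally, fix $p$ with $C(p)^2/2Q(p)<S+\gamma$. Its translates at spacing $\sigma^{-3}$ give independent events $\langle p,\tilde h\rangle\ge C(p)$. Each has probability at least $e^{-(S+2\gamma)/\sigma}$, and each makes a window fail. Hence $T_\sigma\le e^{(S+3\gamma)/\sigma}\ll T_1$ for small $\gamma$. Together with (16), this completes the proof. ∎

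We identify $\langle\tau\rangle$ in (2) with the time constant $T_\sigma$, and $\langle(\delta\psi)^2\rangle$ with the linear variance $\sigma v$. In the weak noise limit, $\sigma_\tau=\sigma/2S$ and $\sigma_{\delta U}=4\sigma v$, so that

$$
R=\frac1{8Sv}=\sup_p\frac{Q(p)}{4v\,C(p)^2}. \tag{17}
$$

For white noise $R=1$, by (2). The next theorem says how far memory can move this ratio.

**Theorem 3.** *For every force (12),*

$$
\frac14\le R\le\frac{27}4, \tag{18}
$$

*and neither constant can be improved. Furthermore,*

$$
R\ \ge\ \frac{\int K(t)\,\mathrm{sech}^2(t/2)\,dt}{\int K(t)\,e^{-2|t|}\,dt}. \tag{19}
$$

*If $K\ge0$, then*

$$
R\ge1+2t_*,\qquad t_*=\frac{\int|t|\,K(t)e^{-2|t|}\,dt}{\int K(t)e^{-2|t|}\,dt}, \tag{20}
$$

*so that $R=1$ if and only if the force is white.*

*Proof.* The bounds (18) are (14).

For (19) we use the white noise instanton, $y=1-(1+e^{2t})^{-1/2}$, with

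$$
p=\dot y=F(y)=e^{2t}(1+e^{2t})^{-3/2}.
$$

Restrict $p$ to $[-n,n]$, extend it as a test function, and let $n\to\infty$. Since $\dot p=F'(y)p$, we have $C(p)\to2\int_0^1F\,dy=\frac12$. With $x=e^{2t'}$, the autocorrelation of $p$ is

$$
\int p(t')p(t'+t)\,dt'=\frac{e^{2t}}2\int_0^\infty\frac{x\,dx}{[(1+x)(1+e^{2t}x)]^{3/2}}=\frac14\,\mathrm{sech}^2\frac t2 .
$$

Substitution in (17) gives (19).

For $t\ge0$, the function $e^{2t}\,\mathrm{sech}^2(t/2)$ is convex, with value $1$ and slope $2$ at the origin. It is therefore at least $1+2t$, which gives (20).

To approach $27/4$, use the force (5) and the test function equal to $1$ on $[0,n]$. It has $C(p)=1+nF_*$ and $\int p=n+\frac12$. As $\tau_c\to\infty$ we have $Q(p)/v\to4(\int p)^2$. Hence

$$
\liminf_{\tau_c\to\infty}R\ge\Big(\frac{n+1/2}{1+nF_*}\Big)^2 ,
$$

and the right-hand side tends to $F_*^{-2}=27/4$ as $n\to\infty$.

To approach $1/4$, take $g_0=1$ and $g(t)=(2-\Omega)e^{-\Omega t}$ with $\Omega$ large. The kernel of $\eta$ is then $e^{-\Omega t}$, and $v=1/2\Omega$. Suppose that $R>1/4\chi^2$ for some fixed $\chi<1$. Then some $p$ satisfies $\chi^2Q(p)>vC(p)^2$. By the Lemma, the deterministic force

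$$
h=\chi\,\frac{K*p}{\sqrt{vQ(p)}}
$$

causes an exit.

Its linear response obeys $|\eta|\le\chi$ by the Cauchy–Schwarz inequality. It is also the convolution of $\chi v^{-1/2}e^{-\Omega t}$ with a function of unit $L^2$ norm, so $\int\eta^2\le2/\Omega$. Before the exit we have $|y|\le1$, and hence $N(y)\le8\eta^2+8w^2$. It follows that

$$
0\le w\le16/\Omega+4\sup w^2 .
$$

Since $w$ starts from zero, continuity gives $w\le32/\Omega$ when $\Omega>256$. Thus $y\le\chi+32/\Omega<1$ for large $\Omega$, a contradiction. ∎

These results carry over to the deterministic model.

**Corollary.** *For every $R_0\in[1,27/4)$ there is a sequence of constantly forced models (3) in which the rescaled exit time of $U_r$ becomes exponential, while the wind is approximated by (4)–(5) with $\sigma\to0$ and $R=R_0$.*

*Proof.* By (11) and (17), changing the normalized correlation function of $\eta$ by at most $\Delta$ changes $R$ by at most $27\Delta/4$. So $R$ is continuous in $\tau_c\ge0$. It equals $1$ at $\tau_c=0$ and tends to $27/4$ as $\tau_c\to\infty$, so some $\tau_c$ gives $R_0$.

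The solution of (4)–(5) almost surely crosses zero when it first reaches it. For $\tau_c=0$ this is a standard property of diffusions. For $\tau_c>0$ it follows from Girsanov's theorem, because integrated Brownian motion and its derivative never vanish together [19]. The exit time is thus almost surely a continuous functional of the path, and it converges in law in Theorem 1.

For each $\sigma$, use the initial law of Theorem 2 and go far enough along the sequence of Theorem 1, on the interval $[0,T_\sigma/\sigma]$. Then apply Theorem 2. ∎

The failure of the Kramers formula can be large. When the correlation time in (5) equals the deterministic time $a^{-1}$, that is $\tau_c=1$, (19) gives

$$
R\ge12\log2-6\simeq2.3 .
$$

To leading exponential order, the exit time predicted by (2) from the fluctuations is then at least the $2.3$ power of the true one. Conversely, by (20), a weak and positively correlated Gaussian force passes the test of [3] within 10 per cent only if its memory $t_*$ is at most $0.05\,a^{-1}$.

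Let us state the limits of these results. Theorem 1 concerns a tuned force and a weakly chaotic state at moderate Reynolds number. The force acting on the wind may be slow, but the chaos that generates it is fast. The theorem gives convergence in law along a sequence of models, not infinite-time averages in a fixed one. It does not cover the limit $\nu\to0$ simulated in [3], where the force need not be Gaussian or positively correlated and the exit times are only moderately long. Theorem 3 therefore does not contradict those simulations.

In conclusion, the Langevin description of flow reversal can be derived from the shell model without external noise, and its two predictions have different ranges of validity. The exponential law of the exit times needs no time scale separation. For the Gaussian forces considered here, the fluctuations always determine the logarithm of the exit time within the universal factors (18). When the force is positively correlated, they determine it through the Kramers formula only if the force is white.

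---

[1] K. R. Sreenivasan, A. Bershadskii and J. J. Niemela, Phys. Rev. E **65**, 056306 (2002).

[2] J. Sommeria, J. Fluid Mech. **170**, 139 (1986).

[3] R. Benzi, Phys. Rev. Lett. **95**, 024502 (2005); arXiv:nlin/0410048.

[4] R. Benzi and J.-F. Pinton, Phys. Rev. Lett. **105**, 024501 (2010).

[5] F. Pétrélis, S. Fauve, E. Dormy and J.-P. Valet, Phys. Rev. Lett. **102**, 144503 (2009).

[6] V. Shukla, S. Fauve and M. Brachet, Phys. Rev. E **94**, 061101 (2016).

[7] I. Melbourne and A. M. Stuart, Nonlinearity **24**, 1361 (2011); P. Bálint and I. Melbourne, arXiv:1803.02125.

[8] P. Ashwin, J. Newman and R. Römer, arXiv:2405.11680.

[9] M. I. Dykman, Phys. Rev. A **42**, 2020 (1990).

[10] A. J. Bray, A. J. McKane and T. J. Newman, Phys. Rev. A **41**, 657 (1990); P. Hänggi, P. Jung and F. Marchesoni, J. Stat. Phys. **54**, 1367 (1989).

[11] J. Shao, T. Grafke and R. S. MacKay, Phys. Rev. E **114**, 024210 (2026).

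[12] V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E **58**, 1811 (1998).

[13] P. Poláčik, J. Differential Equations **119**, 24 (1995).

[14] P. Constantin, B. Levant and E. S. Titi, arXiv:physics/0611004.

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 6.

[16] I. I. Ovsyannikov and D. V. Turaev, Nonlinearity **30**, 115 (2017); arXiv:1508.07565.

[17] I. P. Longo, C. Núñez and R. Obaya, arXiv:2304.06417.

[18] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorem 2.1.1.

[19] H. P. McKean, J. Math. Kyoto Univ. **2**, 227 (1963).
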